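\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A.\arabic{lemmaA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sp}{\mathbb{S}}

\title{Minimality of Mermin's boojum among boundary-aligned frame fields in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A field of orthonormal frames in a ball, with one vector normal to the boundary, cannot be continuous. Mermin argued in 1977 that in superfluid $^3$He-A the singular set shrinks to a single boundary point, the boojum. We prove that this texture is the global minimizer of the Dirichlet energy, and that it is unique up to symmetries among all finite-energy frame fields. The same holds for an explicit six-parameter family of bending energies. For an open set of elastic constants we show that every minimizer has exactly one singular point. We also determine the least-energy aligned cubic and tetrahedral frame fields in a ball.
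\end{abstract}

This paper concerns fields of orthonormal frames $(m,n,l)$ in a ball for which $l$ is normal to the boundary. Such a frame is the orbital order parameter of superfluid $^3$He-A \cite{MH,VW}. The vector $m$ is tangent to the sphere, so some singularity is unavoidable. Mermin \cite{Me1,Me2} argued that the radial texture $l=x/|x|$ is pulled to the wall by the vortex line attached to it, leaving one surface singularity, which he named the boojum. That argument compares a few configurations. To our knowledge, it has not been proved for any choice of elastic constants that the ground state has this form.

The same problem arises in mesh generation, with frames taken modulo a finite group. Golovaty, Montero and Spirn \cite{GMS} computed aligned cross fields by a Ginzburg-Landau relaxation and found networks of singular lines. They left open whether these configurations are global minimizers. Tetrahedral frames are treated in \cite{GKMS}. Here we identify the global minimizers in the ball.

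Let $B\subseteq\mathbb{R}^3$ be the open unit ball. For a map $R$ into $SO(3)$ with columns $m,n,l$, the superfluid velocity $v$ has components $v_i=m\cdot\partial_in$. We set
\begin{gather*}
\mathcal{A}\coloneqq\bigl\{R\in W^{1,2}(B;SO(3)):l(x)=x\text{ on }\partial B\bigr\},\\
E(R)\coloneqq\frac12\int_B|\nabla R|^2=\int_B|\nabla l|^2+|v|^2 .
\end{gather*}
A \emph{standard boojum} is a map of the form
\begin{equation}\label{Boojum}
R(x)=(2\,\omega\otimes\omega-I)P,\qquad \omega=\frac{x-p}{|x-p|},
\end{equation}
where $p\in\partial B$ and $P\in SO(3)$ is constant with $Pe_3=-p$. The general bending energy of $^3$He-A (see \cite[Chapter 7]{VW}) is, up to a factor $\frac12$, $E_K(R)\coloneqq\int_BW_K$, where
\begin{align*}
W_K\coloneqq{}&K_s(\dv l)^2+K_t(l\cdot\curl l)^2+K_b|l\times\curl l|^2
+\rho_\perp|l\times v|^2+\rho_\parallel(l\cdot v)^2\\
&+2C_1\,v\cdot\curl l-2C_0(l\cdot v)(l\cdot\curl l).
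\end{align*}
The one-constant case $K_s=K_t=K_b=\rho_\perp=\rho_\parallel=1$, $C_0=C_1=0$ gives $E_K=E+8\pi$. We call a point of $\overline B$ \emph{singular} if $R$ is not H\"older continuous in any relative neighbourhood of it.

Our main result is the following.

\begin{theorem}\label{Main}\leavevmode
\begin{enumerate}
\item\label{PartOne}
Every $R\in\mathcal{A}$ satisfies $E(R)\ge16\pi$, with equality if and only if $R$ is a standard boojum. More generally, let $F\colon[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$. Then
\begin{equation}\label{Convex}
\int_BF(|\nabla R|^2)\ge\int_BF\Bigl(\frac{16}{|x-p|^2}\Bigr),\qquad p\in\partial B.
\end{equation}
If the right side is finite, equality holds exactly for the standard boojums.
\item\label{PartTwo}
Suppose that $K_b=\rho_\perp$, that $K_t\ge K_s$, and that
\begin{equation}\label{Condition}
(C_0+K_b-k)^2\le(K_t-K_s)(\rho_\parallel-k)
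\end{equation}
for some $0<k\le\min\{K_s,K_b,\rho_\parallel\}$. Then $\min_{\mathcal{A}}E_K=8\pi(2K_s+K_b+C_1)$, and the minimizers are exactly the standard boojums.
\item\label{PartThree}
There is $\eta>0$ with the following property. If $K_s,K_t,K_b,\rho_\perp,\rho_\parallel$ lie in $(1-\eta,1+\eta)$, $|C_0|<\eta$ and $C_1\in\mathbb{R}$, then $E_K$ attains its minimum on $\mathcal{A}$, and every minimizer has exactly one singular point. This point lies on $\partial B$.
\end{enumerate}
\end{theorem}

For a finite group $G\subseteq SO(3)$, give $\mathcal{N}\coloneqq SO(3)/G$ the quotient metric and embed it isometrically in some $\mathbb{R}^d$. We say that $RG\in\mathcal{N}$ is \emph{aligned} at $x\in\partial B$ if $x\in RGe_3$. This covers biaxial nematics with one director normal to the boundary, cross fields, and tetrahedral fields (with $e_3$ a vertex). Consider the relaxed energies
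\[
\mathcal{E}_\varepsilon(\mathcal{Q})\coloneqq\int_B\Bigl(|\nabla\mathcal{Q}|^2+\frac{V(\mathcal{Q})}{\varepsilon^{2}}\Bigr)
+\frac1{\delta_\varepsilon}\int_{\partial B}V_b(x,\mathcal{Q}),\qquad\mathcal{Q}\in W^{1,2}(B;\mathbb{R}^d),
\]
where $\delta_\varepsilon\to0^+$ as $\varepsilon\to0$. We assume that $V$ and $V_b$ are lower semicontinuous with values in $[0,\infty]$, that $V^{-1}(0)=\mathcal{N}$, and that $\liminf_{|\mathcal{Q}|\to\infty}V>0$. We also assume that on $\mathcal{N}$ the function $V_b(x,\cdot)$ vanishes exactly at the elements aligned at $x$.

\begin{corollary}\label{Frames}
The least Dirichlet integral of an aligned map in $W^{1,2}(B;\mathcal{N})$ is $32\pi$. It is attained exactly by the maps $RG$ with $R$ a standard boojum. As $\varepsilon\to0$, global minimizers of $\mathcal{E}_\varepsilon$ converge to such maps strongly in $W^{1,2}$, up to subsequences.
\end{corollary}

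\begin{remark}
The tensor embeddings of \cite{GMS,GKMS} are isometric up to a constant factor, because they are equivariant and $G$ acts irreducibly on $\mathfrak{so}(3)$. Thus, in the ball, the limits of global minimizers have no singular lines. Inequality \eqref{Convex} covers $\int|\nabla R|^\gamma$ for $2\le\gamma<3$. The number $\eta$ comes from a compactness argument, and we do not claim that parts \ref{PartTwo} and \ref{PartThree} contain the measured constants of $^3$He-A.
\end{remark}

The proof starts from a bound for the energy on spheres centred at a boundary point. This would suffice if competitors had only one singularity. Three difficulties remain.
\begin{enumerate}[label=(\alph*)]
\item A competitor may have many singularities of both signs, which screen each other. We use the vortex ball construction of Jerrard \cite{Je} and Sandier \cite{Sa}. In Ginzburg-Landau theory it is accurate up to a bounded error, whereas here the whole energy is bounded. It turns out that, with balls centred on $\partial B$, it gives the exact constant and the equality case.
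\item A map in $\mathcal{A}$ may have a dense singular set, and approximations must preserve the boundary condition. We extend across $\partial B$ by a reflection that is even in one component and odd in the other, in a frame adapted to the boundary. This device is used for tangential anchoring by Alama, Bronsard and Colinet \cite{ABC}, and in the ball by Bronsard, Colinet and Stantejsky \cite{BCS}. We combine it with the averaged projections of Hardt, Kinderlehrer and Lin \cite{HKL}.
\item For general constants we have neither an explicit solution nor a monotonicity formula, and closeness to \eqref{Boojum} in $W^{1,2}$ does not exclude small clusters of singularities. We exclude them by blowing up the reflected maps, in the spirit of Almgren and Lieb \cite{AL}.
\end{enumerate}

The model for part \ref{PartOne} is the minimality of $x/|x|$ among $\Sp^2$-valued maps, due to Brezis, Coron and Lieb \cite{BCL}. Lin \cite{Li} proved it with a null Lagrangian, an idea that we use in part \ref{PartTwo}; see \cite{BL} for recent progress with unequal constants. In our problem the natural null Lagrangians leave a term of the wrong sign, as \eqref{WrongSign} shows. Boojums of a single tangentially anchored director are studied in \cite{BCS,TY}. The texture itself is not new. It goes back to Mermin, and finite-energy aligned fields with one boundary singularity appear as competitors in \cite{GMS,GKMS}.

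Section \ref{Prelim} reformulates the problem for maps into $\Sp^3$ and introduces boundary coordinates. Section \ref{Lemmas} contains the lemmas on approximation, slicing, merging and almost minimizers. Theorem \ref{Main} and Corollary \ref{Frames} are proved in Section \ref{Proof}. Two standard computations are placed in the Appendix.

\section{Preliminaries}\label{Prelim}
\subsection{Notation}

We write $B_r(y)$ for open balls, $B_r=B_r(0)$, and $\nabla_\tau$ for the gradient along a surface or curve. A star in the exponent denotes the conjugate transpose. For $x\in\mathbb{R}^3$ and $q=(q_1,q_2)\in\Sp^3\subseteq\mathbb{C}^2$ let
\[
\sigma(x)\coloneqq\begin{pmatrix}x_3&x_1-ix_2\\x_1+ix_2&-x_3\end{pmatrix},\qquad
U_q\coloneqq\begin{pmatrix}q_1&-\bar q_2\\q_2&\bar q_1\end{pmatrix}.
\]
The matrix $\sigma(x)$ is Hermitian with eigenvalues $\pm|x|$. The relation $U_q\sigma(y)U_q^*=\sigma(R(q)y)$ defines the double cover $q\mapsto R(q)$ of $SO(3)$. It satisfies $|\nabla R(q)|^2=8|\nabla q|^2$, and $R(q)e_3=x$ if and only if $\sigma(x)q=q$.

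Every $W^{1,2}$ map from $B$ to a closed manifold has a $W^{1,2}$ lift to the universal cover \cite{BC}. Hence $\mathcal{A}$ is the image of
\[
\mathcal{S}\coloneqq\bigl\{q\in W^{1,2}(B;\Sp^3):\sigma(x)q=q\text{ on }\partial B\bigr\},
\]
and $E(R(q))=4D(q)$, where $D(q)\coloneqq\int_B|\nabla q|^2$. In components, the boundary condition reads
\begin{equation}\label{Boundary}
|q_1|=\tfrac12|x+e_3|,\qquad2\bar q_1q_2=x_1+ix_2.
\end{equation}
For $a\in\Sp^3$, the transformation $q\mapsto U_a\,q(R(a)^{-1}\,\cdot)$ preserves $\mathcal{S}$ and $D$. We may therefore move any chosen boundary point to $-e_3$.

For $p\in\partial B$ and $0\le s<2$, define the \emph{cap} of centre $p$ and radius $s$, and its inner boundary, by
\[
\mathcal{C}(p,s)\coloneqq\{x\in\overline B:|x-p|\le s\},\qquad
\Sigma(p,s)\coloneqq\{x\in\overline B:|x-p|=s\}.
\]
A point $p+s\omega$ with $|\omega|=1$ and $s>0$ lies in $\overline B$ exactly when $-p\cdot\omega\ge s/2$. So $\Sigma(p,s)$ has area $2\pi s^2(1-s/2)$.

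For $p=-e_3$ and $\omega$ as in \eqref{Boojum}, put
\[
q_0\coloneqq(\omega_3,\omega_1+i\omega_2).
\]
This map satisfies \eqref{Boundary}, and $U_{q_0}=\sigma(\omega)\sigma(e_3)$. It follows that the maps $e^{i\theta}q_0$, $\theta\in\mathbb{R}$, are the lifts of the standard boojums at $-e_3$. Moreover,
\begin{equation}\label{UpperBound}
|\nabla q_0|^2=\frac2{|x-p|^2},\qquad D(q_0)=\int_0^24\pi\Bigl(1-\frac s2\Bigr)\,ds=4\pi.
\end{equation}

\subsection{Coordinates}\label{Coordinates}

This subsection is needed only for part \ref{PartThree}. We call $q\in\mathcal{S}$ a \emph{$Q$-minimizer} if $\int_X|\nabla q|^2\le Q\int_X|\nabla q'|^2$ whenever $q'\in\mathcal{S}$ agrees with $q$ outside a measurable set $X$.

Write $\bar y=(y_1,y_2,-y_3)$. A set is \emph{symmetric} if it is invariant under $y\mapsto\bar y$. A map $u$ into $\mathbb{C}^2$ is \emph{symmetric} if $u(\bar y)=(u_1(y),-u_2(y))$. A symmetric map $u\in W^{1,2}_{\rm loc}(\Omega;\Sp^3)$ on a symmetric open set $\Omega$ is a \emph{$(Q,\kappa)$-minimizer} if
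\begin{equation}\label{Almost}
\int_X|\nabla u|^2\le Q\int_X|\nabla u'|^2+\kappa|X|
\end{equation}
for every symmetric compact $X\subseteq\Omega$ and every symmetric $u'\in W^{1,2}_{\rm loc}(\Omega;\Sp^3)$ equal to $u$ outside $X$. If $c_3=0$, then $u(c+r\,\cdot)$ is a $(Q,\kappa r^2)$-minimizer. We set
\[
\Theta_u(y,r)\coloneqq\frac1r\int_{B_r(y)}|\nabla u|^2 .
\]

Given $p\in\partial B$, choose a smooth local diffeomorphism $\Phi$ with $\Phi(0)=p$ and $D\Phi(0)$ orthogonal, taking $\{y_3>0\}$ into $B$ and $\{y_3=0\}$ into $\partial B$. Choose a smooth $SU(2)$-valued $H$ near $0$ with $H\sigma(e_3)H^*=\sigma(\Phi/|\Phi|)$. For $u\coloneqq H^*(q\circ\Phi)$ the boundary condition becomes $u_2=0$ on $\{y_3=0\}$. So $u$ extends to a symmetric $W^{1,2}$ map, which we call the \emph{reflection of $q$ at $p$}. Conversely, symmetric competitors for $u$ give competitors for $q$ in $\mathcal{S}$. On $B_r\cap\{y_3>0\}$, Young's inequality gives
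\[
(1-Cr)|\nabla u|^2-\frac Cr\le\bigl(|\nabla q|^2\circ\Phi\bigr)|\det D\Phi|\le(1+Cr)|\nabla u|^2+\frac Cr .
\]
Hence, if $q$ is a $Q$-minimizer with $Q\le2$, then for all small $r$
\begin{equation}\label{Flat}
u\text{ is a }\bigl(Q(1+Cr),\,C/r\bigr)\text{-minimizer in }B_r .
\end{equation}

\section{Lemmas}\label{Lemmas}
\subsection{Approximation}

Let $\mathcal{S}_0$ be the set of $q\in\mathcal{S}$ that are smooth on $\overline B\setminus Z$ for some finite set $Z\subseteq\partial B$.

\begin{lemma}\label{Density}
$\mathcal{S}_0$ is dense in $\mathcal{S}$ for the $W^{1,2}$ norm.
\end{lemma}

\begin{proof}
Let $q\in\mathcal{S}$, and write $\hat x=x/|x|$ and $\iota(x)=x/|x|^2$. Extend $q$ to $B_2$ by
\begin{equation}\label{Reflection}
q(x)=\sigma(\hat x)\,q(\iota(x)).
\end{equation}
The traces match by the boundary condition. Thus $q\in W^{1,2}(B_2;\Sp^3)$, and \eqref{Reflection} holds for $\frac12<|x|<2$. Let $g$ be the mollification of $q$ at scale $\varepsilon=1/j$, with $j$ a large integer. Fix a smooth $\zeta\colon\overline B\to[0,\frac12]$ equal to $0$ on $B_{3/4}$ and to $\frac12$ near $\partial B$, and set
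\[
h\coloneqq(1-\zeta)g+\zeta\,\sigma(\hat x)(g\circ\iota).
\]
Then $h$ is smooth on $\overline B$, $\sigma(x)h=h$ on $\partial B$, $|\nabla h|\le C/\varepsilon$, and $h\to q$ in $W^{1,2}(B)$. By \eqref{Reflection}, $h(x)$ is within $C\varepsilon$ of an average of $q$ over $B_{C\varepsilon}(x)$ with weight at most $C\varepsilon^{-3}$. Poincar\'e's inequality therefore gives
\[
(1-|h(x)|)^2\le\frac C\varepsilon\int_{B_{C\varepsilon}(x)}|\nabla q|^2+C\varepsilon^2 .
\]
Cover $Y\coloneqq\{|h|\le\frac12\}$ by $L$ balls $B_\varepsilon(x_i)$ whose centres lie in $Y$ and are $\varepsilon$-separated. By bounded overlap,
\[
L\varepsilon\le C\int_{\bigcup_iB_{C\varepsilon}(x_i)}|\nabla q|^2 .
\]
Thus $L\varepsilon\le C$. The domain of integration then has measure $O(\varepsilon^2)$, so in fact $L\varepsilon\to0$.

Let $\psi\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $a\in\mathbb{C}^2$ with $|a|<\frac1{16}$ define
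\[
h_a\coloneqq h-\psi(|h|)Ma,\qquad M(x)\coloneqq I+|x|^{2j}\sigma(x).
\]
We have $\sigma(x)h_a=h_a$ on $\partial B$ and $|\nabla h_a|\le C/\varepsilon$. Where $|h|\ge\frac14$ we have $|h_a|\ge\frac18$, and elsewhere $h_a=h-Ma$.

For almost every $a$, the zeros of $h_a$ form a finite subset of $\partial B$. Indeed, $M$ is invertible in $B$, and the image of the smooth map $M^{-1}h\colon B\to\mathbb{C}^2$ is a null set. On $\partial B$, let $\xi$ be a smooth local unit solution of $\sigma(x)\xi=\xi$. The equation $h=Ma$ becomes $\xi^*(h-2a)=0$, whose left side is a submersion in $a$. By Sard's theorem its solutions are isolated for almost every $a$. For these $a$, the map $h_a/|h_a|$ belongs to $\mathcal{S}_0$ as soon as it has finite energy.

One eigenvalue of $M$ is at least $1$. The other is
\[
\mu=1-|x|^{2j+1}\ge c\min\{1,(1-|x|)/\varepsilon\}.
\]
In an eigenbasis of $M$, the following integral is largest for $h=0$ once we enlarge its domain to a product of discs:
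\[
\int_{|a|<1/16}\frac{da}{|h-Ma|^2}
\le\int_{|a_+|,|a_-|<1}\frac{da_+\,da_-}{|a_+|^2+\mu^2|a_-|^2}
\le C\Bigl(1+\log\frac1\mu\Bigr).
\]
The right side has integral at most $C\varepsilon^3$ over each $B_\varepsilon(x_i)\cap B$. Consequently
\[
\int_{|a|<1/16}\int_Y\Bigl|\nabla\frac{h_a}{|h_a|}\Bigr|^2dx\,da\le CL\varepsilon\longrightarrow0 .
\]
So we can choose $a=a_j$ such that $h_a/|h_a|\in\mathcal{S}_0$ and its energy on $Y$ tends to $0$. Outside $Y$ this map equals $h/|h|$. Since $h\to q$ in $W^{1,2}$ and $|Y|\to0$, it converges to $q$ in $W^{1,2}$.
\end{proof}

\subsection{Slicing}

Let $q\in\mathcal{S}_0$, and let $\xi$ be a continuous unit solution of $\sigma(x)\xi=\xi$ on $\partial B$ near a point of $Z$. The \emph{charge} of this point is the winding number of $\xi^*q\in\Sp^1$ around it. It does not depend on $\xi$. The charge of a cap is the sum of the charges of the points of $Z$ that it contains.

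\begin{lemma}\label{Slicing}
Let $q\in\mathcal{S}_0$. The sum of all charges is nonzero. Suppose that $0<s<2$, that $\mathcal{C}(p,s)$ has nonzero charge, and that $\Sigma(p,s)\cap Z=\varnothing$. Then for every $\lambda\ge0$,
\begin{equation}\label{SliceBound}
\int_{\Sigma(p,s)}\bigl(|\nabla_\tau q|^2-\lambda\bigr)_+\ge g_\lambda(s)\coloneqq2\pi\Bigl(1-\frac s2\Bigr)(2-\lambda s^2)_+ .
\end{equation}
\end{lemma}

\begin{proof}
Take $p=-e_3$. On $\partial B\setminus\{e_3\}$ we may use for $\xi$ the normalization of $(x_1-ix_2,1-x_3)$, whose second component is positive. Since $q=(\xi^*q)\xi$, the charge of $\mathcal{C}(p,s)$ is the winding number of $q_2$ along the circle $\Gamma\coloneqq\Sigma(p,s)\cap\partial B$.

For the first claim, choose the axes so that $e_3\notin Z$ and take $s$ close to $2$. Then $q_1$ is continuous and nonzero on the small disc bounded by $\Gamma$. By \eqref{Boundary}, $q_2$ has winding number $\pm1$.

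For the second claim, consider the Lipschitz map $f\coloneqq(q_2,|q_1|)$ from the topological disc $\Sigma(p,s)$ to the upper hemisphere of $\Sp^2$. By \eqref{Boundary}, $f$ sends $\Gamma$ to the parallel of height $s/2$, with nonzero winding number. Hence $q_2$ attains every value of modulus less than $(1-s^2/4)^{1/2}$. So $f$ covers the part of $\Sp^2$ above that parallel, which has area $2\pi(1-s/2)$. By the area formula,
\[
\int_{\Sigma(p,s)}|\nabla_\tau q|^2\ge\int_{\Sigma(p,s)}|\nabla_\tau f|^2
\ge2\int_{\Sigma(p,s)}|\operatorname{Jac}f|\ge4\pi\Bigl(1-\frac s2\Bigr).
\]
The mean of $|\nabla_\tau q|^2$ over $\Sigma(p,s)$ is therefore at least $2/s^2$, and Jensen's inequality gives \eqref{SliceBound}.
\end{proof}

\subsection{Merging}

Two balls that meet lie in a ball whose radius is the sum of their radii. The next lemma shows that keeping the centre on $\partial B$ costs nothing.

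\begin{lemma}\label{Merging}
If $\mathcal{C}(p_1,s_1)$ meets $\mathcal{C}(p_2,s_2)$ and $s\coloneqq s_1+s_2<2$, then both caps lie in $\mathcal{C}(p,s)$ for some $p\in\partial B$.
\end{lemma}

\begin{proof}
A chord of length $t$ subtends the angle $\vartheta(t)=2\arcsin(t/2)$. This function is convex and vanishes at $0$, so $\vartheta(s_1)+\vartheta(s_2)\le\vartheta(s)$. As $|p_1-p_2|\le s$,
\[
\angle(p_1,p_2)\le\vartheta(s)\le\bigl(\vartheta(s)-\vartheta(s_1)\bigr)+\bigl(\vartheta(s)-\vartheta(s_2)\bigr).
\]
We can thus choose $p$ on the shorter arc from $p_1$ to $p_2$ with $\angle(p,p_i)\le\vartheta(s)-\vartheta(s_i)$ for $i=1,2$. Then $\mathcal{C}(p_i,s_i)\cap\partial B\subseteq\mathcal{C}(p,s)$.

It remains to show, when $p\ne p_i$, that a point $x$ of $\mathcal{C}(p_i,s_i)$ farthest from $p$ lies on $\partial B$. Otherwise $x$ is a local maximum of the distance to $p$ on the ball $\{|y-p_i|\le s_i\}$. This forces $x=p_i+s_i(p_i-p)/|p_i-p|$. That point lies on the line through $p$ and $p_i$ but outside the open chord, so it is not in $B$.
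\end{proof}

\subsection{Almost minimizers}

The three lemmas below adapt the theory of minimizing harmonic maps \cite{SU,HKL,Lu} to \eqref{Almost}. We include proofs because only symmetric competitors are allowed. ``The plane'' means $\{y_3=0\}$.

\begin{lemma}\label{SmallEnergy}
There is $\varepsilon_0>0$ with the following property. If $u$ is a $(\frac54,\kappa)$-minimizer in $\Omega\supseteq B_{r_0}(y)$ and $\Theta_u(y,r_0)+\kappa r_0^2\le\varepsilon_0$, then $u$ is H\"older continuous near $y$.
\end{lemma}

\begin{proof}
First consider a ball $B_{r_1}(z)\subseteq\Omega$ that is either centred on the plane or disjoint from it. Let $\mathcal{I}(r)=\int_{B_r(z)}|\nabla u|^2$. By Lemma \ref{Harmonic} there is $\varepsilon_1>0$ such that, for almost every $r<r_1$ with $\mathcal{I}'(r)\le\varepsilon_1$, the harmonic extension $h$ of $u|_{\partial B_r(z)}$ satisfies $|h|^2\ge\frac56$. In the first case $h/|h|$ is symmetric. In the second case we use it together with its mirror image. Either way, \eqref{Almost} and Lemma \ref{Harmonic} give
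\[
\mathcal{I}(r)\le\frac54\cdot\frac65\cdot\frac r2\,\mathcal{I}'(r)+5\kappa r^3=\frac34r\mathcal{I}'(r)+5\kappa r^3 .
\]
For $\theta(r)\coloneqq\mathcal{I}(r)/r+4\kappa r^2$ this says $r\theta'\ge\theta/3$. At radii where $\mathcal{I}'>\varepsilon_1$ we have $r\theta'\ge\varepsilon_1-\theta$. So $r\theta'\ge\theta/3$ almost everywhere on $\{\theta<\varepsilon_1/2\}$, and
\begin{equation}\label{Decay}
\theta(r_1)<\varepsilon_1/2\quad\Longrightarrow\quad\theta(r)\le\theta(r_1)(r/r_1)^{1/3}\quad\text{for }r\le r_1 .
\end{equation}

Now let $z$ be close to $y$. If $|y_3|\ge r_0/8$, apply \eqref{Decay} to $B_{r_0/16}(z)$. Otherwise apply it to $B_{r_0/2}(z')$, where $z'=(z_1,z_2,0)$. This controls $B_r(z)\subseteq B_{2r}(z')$ for $|z_3|\le r\le r_0/4$. If $z_3\ne0$, apply it once more to $B_{|z_3|}(z)$. For small $\varepsilon_0$ we obtain $\int_{B_r(z)}|\nabla u|^2\le Cr^{4/3}$ for all $z$ near $y$ and all small $r$. Morrey's lemma concludes the proof.
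\end{proof}

The case of balls disjoint from the plane also applies, with $\kappa=0$, to $\frac54$-minimizers in $\mathcal{S}$ at interior points of $B$.

\begin{lemma}\label{Compactness}
Let $u_j$ be $(Q_j,\kappa_j)$-minimizers on sets exhausting $\mathbb{R}^3$, with $Q_j\to1$ and $\kappa_j\to0$. If they are bounded in $W^{1,2}_{\rm loc}$, then a subsequence converges strongly in $W^{1,2}_{\rm loc}$ to a $(1,0)$-minimizer on $\mathbb{R}^3$.
\end{lemma}

\begin{proof}
We use a symmetric version of the gluing of Luckhaus \cite{Lu}. Pass to a subsequence with $u_j\rightharpoonup u$ such that $f_j\coloneqq|\nabla u_j|^2+|\nabla u|^2$ converges weakly as measures. Let $u'$ be a symmetric competitor equal to $u$ outside $B_r$, and let $\delta>0$. Choose a shell $A=B_{r_2}\setminus\overline{B_{r_1}}$ with $r<r_1<r_2$ such that $\int_Af_j\le\delta$ for large $j$. Let $\chi\colon\mathbb{R}^3\to[0,1]$ be a smooth radial function that equals $0$ near $\overline{B_{r_1}}$ and $1$ near $\mathbb{R}^3\setminus B_{r_2}$.

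Divide $\mathbb{R}^3$ into boxes by the planes $y_i=\pm t_{i,k}$, where $t_{i,k}\in((k+\frac14)\lambda,(k+\frac34)\lambda)$ for $k\ge0$. This grid is symmetric, and its sides have lengths between $\lambda/2$ and $3\lambda/2$. Call a closed edge, face or box \emph{mixed} if $\chi$ is neither identically $0$ nor identically $1$ on it. Fix $\lambda$ so small that all mixed boxes lie in $A$. By averaging over the $t_{i,k}$ we can choose, for each $j$, a grid on whose faces and edges $u_j$ and $u$ have compatible $W^{1,2}$ restrictions, with
\[
\lambda\int_{\text{faces}\cap A}f_j+\lambda^2\int_{\text{edges}\cap A}f_j\le C\delta,\qquad
\int_{\text{edges}\cap A}|u_j-u|^2\longrightarrow0 .
\]
In particular, $|u_j-u|\to0$ uniformly on the edges contained in $A$.

Define $w_j=u'$ on the cells where $\chi\equiv0$, and $w_j=u_j$ on those where $\chi\equiv1$. On mixed edges let $w_j$ be the normalization of $\chi u_j+(1-\chi)u$.

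On a mixed face $\Pi$ we take an $\Sp^3$-valued extension with energy at most $C\lambda\int_{\partial\Pi}|\nabla_\tau w_j|^2$. To obtain one, take a $\mathbb{C}^2$-valued extension with this bound and project it to $\Sp^3$ along rays from a point $a$ with $|a|<\frac12$. The projection has gradient at most $C/|\cdot-a|$, so averaging over $a$ gives the bound, as in \cite{HKL}. We do this above the plane and reflect. If the plane bisects $\Pi$, the values of $w_j$ at the ends of the midline lie in $\Sp^1\times\{0\}$. We join them along the midline by a shortest arc of this circle, extend to the upper half of $\Pi$, and reflect. The same bound holds.

Finally, extend $w_j$ to each mixed box homogeneously of degree $0$ from its centre. This costs at most $C\lambda$ times the energy on the boundary of the box.

The map $w_j$ is symmetric, equals $u'$ on $B_{r_1}$ and $u_j$ outside $B_{r_2}$, and satisfies $\int_A|\nabla w_j|^2\le C\delta+o(1)$ with an absolute constant $C$. Insert it in \eqref{Almost}, use lower semicontinuity on $B_{r_1}\setminus B_r$, and let $\delta\to0$. This gives
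\[
\limsup_{j\to\infty}\int_{B_r}|\nabla u_j|^2\le\int_{B_r}|\nabla u'|^2 .
\]
The choice $u'=u$ yields strong convergence, and general $u'$ yields minimality.
\end{proof}

\begin{lemma}\label{Liouville}
Let $u$ be a $(1,0)$-minimizer on $\mathbb{R}^3$ with $\Theta_u(0,r)\le9\pi$ for $r\ge1$. Then $\Theta_u\le8\pi$ everywhere, and $\inf_{r>0}\Theta_u(y,r)>0$ for at most one point $y$.
\end{lemma}

\begin{proof}
The first variations of the energy, in the target and in the domain, vanish on symmetric test fields by minimality. They vanish on antisymmetric ones by the symmetry of $u$. So $u$ is a stationary harmonic map. By the monotonicity formula, $\Theta_u(y,\cdot)$ is nondecreasing, and it is constant only if $u$ is homogeneous of degree $0$ about $y$.

Blow-downs about $0$, and blow-ups at points of the plane, converge strongly along subsequences by Lemma \ref{Compactness}. Near other points $u$ is an ordinary minimizer, and blow-ups converge strongly by \cite{SU}. Each limit is homogeneous and restricts to a weakly harmonic map $\Sp^2\to\Sp^3$. Such a map is smooth \cite{He} and weakly conformal, with image in a great two-sphere \cite{Al,Ca}. Its energy is therefore a multiple of $8\pi$.

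Thus $\Theta_u(y,0^+)$ and $\Theta_u(y,\infty)=\Theta_u(0,\infty)\le9\pi$ belong to $\{0,8\pi\}$, which proves the first claim. If $\Theta_u(y,0^+)>0$, then $u$ is homogeneous about $y$. If this happens at two points, $u$ depends only on the angle around the line through them. Since its energy is locally finite, $u$ is then constant, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Proof}
\subsection{Proof of Minimality}

Here we prove part \ref{PartOne}.

\subsubsection{Step 1: growing the caps}

Let $q\in\mathcal{S}_0$. For each $t\in[0,2)$ we construct a finite family of disjoint caps that cover $Z$ and whose radii add up to $t$. At $t=0$ the caps are the points of $Z$. Let $J(t)$ be the number of caps with nonzero charge. By Lemma \ref{Slicing}, $J(t)\ge1$.

We increase the radius of each charged cap at speed $1/J(t)$, keeping its centre, and leave the other caps fixed. When two caps touch, we replace them by the cap from Lemma \ref{Merging}, and repeat until the family is disjoint again. This preserves the sum of the radii. Each merger lowers the number of caps, so there are finitely many, and the process continues up to $t=2$.

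The union of the caps increases with $t$, so the shells swept out by the growing caps are disjoint up to null sets. For $t>0$ other than a merging time, Lemma \ref{Slicing} applies to each charged cap. Let $s_i(t)$ be the radii of these caps. Integration in polar coordinates gives
\begin{equation}\label{Growth}
\int_B\bigl(|\nabla q|^2-\lambda\bigr)_+\ge\int_0^2\frac1{J(t)}\sum_{i=1}^{J(t)}g_\lambda(s_i(t))\,dt .
\end{equation}
Since $s_i(t)\le t$ and $g_\lambda$ is nonincreasing, we conclude from \eqref{UpperBound} that
\begin{equation}\label{Truncated}
\int_B\bigl(|\nabla q|^2-\lambda\bigr)_+\ge\int_0^2g_\lambda(t)\,dt=\int_B\bigl(|\nabla q_0|^2-\lambda\bigr)_+ .
\end{equation}
By Lemma \ref{Density}, \eqref{Truncated} holds for all $q\in\mathcal{S}$. For $\lambda=0$ it says $D\ge4\pi$, that is, $E\ge16\pi$. The standard boojums attain this value by \eqref{UpperBound}.

\subsubsection{Step 2: the equality case}

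For $q\in\mathcal{S}_0$, insert $g_0(s)=4\pi-2\pi s$ and $\sum_is_i(t)\le t$ in \eqref{Growth}. This gives the sharper bound
\begin{equation}\label{Deficit}
D(q)-4\pi\ge2\pi\int_0^2t\Bigl(1-\frac1{J(t)}\Bigr)dt .
\end{equation}

Now let $q\in\mathcal{S}$ have $D(q)=4\pi$, and let $q^j\in\mathcal{S}_0$ converge to $q$. By \eqref{Deficit} there are times $t_j\to0$ at which the family for $q^j$ has exactly one charged cap $\mathcal{C}(p_j,s_j)$.

Consider the radii $s\in(s_j,2)$ for which $\Sigma(p_j,s)$ meets no cap of this family. They fill $(0,2)$ up to a set of measure at most $2t_j$. For such $s$, each cap of the family is either contained in $\mathcal{C}(p_j,s)$ or disjoint from it. So $\mathcal{C}(p_j,s)$ has nonzero charge. By Lemma \ref{Slicing}, the derivatives tangent to the spheres about $p_j$ contribute at least $4\pi-8\pi t_j$ to $D(q^j)$. Hence
\[
\int_B\Bigl|\frac{x-p_j}{|x-p_j|}\cdot\nabla q^j\Bigr|^2\le D(q^j)-4\pi+8\pi t_j\longrightarrow0 .
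\]
Along a subsequence $p_j\to p$, and we may take $p=-e_3$. Then $q$ is constant along almost every chord from $p$.

The same is true of $q_0^*q\in W^{1,2}(B;\mathbb{C})$, whose trace has modulus $1$. Thus $|q_0^*q|=1$ in $B$, and by lifting $q=e^{i\varphi}q_0$ with $\varphi\in W^{1,2}(B)$. We compute
\[
|\nabla q|^2=|\nabla q_0|^2+|\nabla\varphi|^2+2\,\frac{x_1\partial_2\varphi-x_2\partial_1\varphi}{|x+e_3|^2}.
\]
The last term is integrable, and it has zero integral over almost every circle around the $x_3$-axis. So $D(q)=4\pi+\int_B|\nabla\varphi|^2$. Therefore $\varphi$ is constant and $R(q)$ is a standard boojum.

\subsubsection{Step 3: convex integrands}

We can write $F(8t)=\int_{[0,\infty)}(t-\lambda)_+\,d\nu(\lambda)$, where $\nu$ is a nonnegative measure whose support contains $0$. Integrating \eqref{Truncated} against $\nu$ gives \eqref{Convex}. If equality holds and both sides are finite, then \eqref{Truncated} is an equality for $\nu$-almost every $\lambda$. By continuity it is an equality at $\lambda=0$, and Step 2 applies. \qed

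\subsection{Proof for Unequal Constants}

Here we prove part \ref{PartTwo}. Put $c=\curl l$, $T=l\cdot c$, $w=l\cdot v$, and
\[
N\coloneqq(\dv l)^2-\tr\bigl((\nabla l)^2\bigr),\qquad S\coloneqq(\dv l)^2+T^2-2N .
\]
At a point where $l=e_3$ we have $N=2(\partial_1l_1\partial_2l_2-\partial_2l_1\partial_1l_2)$, and so
\[
S=(\partial_1l_1-\partial_2l_2)^2+(\partial_1l_2+\partial_2l_1)^2 .
\]
Thus $S\ge0$. We use the identities
\begin{gather*}
(\dv l)^2+|c|^2=|\nabla l|^2+N,\\
|l\times c|^2+|l\times v|^2=|l\times(v-c)|^2+2\,v\cdot c-2wT .
\end{gather*}
When $K_b=\rho_\perp$ they give
\begin{equation}\label{Split}
\begin{aligned}
W_K={}&k\bigl(|\nabla l|^2+|v|^2\bigr)+(2K_s-k)N+2(C_1+K_b-k)\,v\cdot c\\
&+(K_s-k)S+(K_b-k)|l\times(v-c)|^2\\
&+(K_t-K_s)T^2-2(C_0+K_b-k)wT+(\rho_\parallel-k)w^2 .
\end{aligned}
\end{equation}
The second line is nonnegative, and so is the third by \eqref{Condition}. By Lemma \ref{Null},
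\begin{equation}\label{Anisotropic}
E_K(R)\ge k\bigl(E(R)-16\pi\bigr)+8\pi(2K_s+K_b+C_1).
\end{equation}

In view of part \ref{PartOne}, it remains to check that standard boojums give equality in \eqref{Anisotropic}. For \eqref{Boojum} we have $l=p-2(p\cdot\omega)\omega$ and
\[
R^T\partial_iR=2P^T(\omega\otimes\partial_i\omega-\partial_i\omega\otimes\omega)P .
\]
From these we find $v=c=-2\,p\times\omega/|x-p|$. This vector is orthogonal to $l$, so $w=T=0$. The identities above and Lemma \ref{Null} also give, for all $R\in\mathcal{A}$,
\begin{equation}\label{WrongSign}
E(R)=16\pi+\int_B|v-c|^2+S-T^2 .
\end{equation}
A standard boojum has $E=16\pi$, so it has $S=0$. Hence the last two lines of \eqref{Split} vanish on it. \qed

\subsection{Proof of Uniqueness of the Singular Point}

Here we prove part \ref{PartThree}.

\subsubsection{Step 1: reduction and localization}

By Lemma \ref{Null}, replacing $W_K$ by $\widetilde W\coloneqq W_K-N-2C_1v\cdot c$ changes $E_K$ by a constant. The density $\widetilde W$ is a quadratic form in $\nabla q$ with coefficients continuous in $q$, and
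\[
\bigl|\widetilde W-4|\nabla q|^2\bigr|\le C\eta|\nabla q|^2 .
\]
For small $\eta$, minimizers therefore exist by the direct method, and their lifts are $(1+C\eta)$-minimizers. Every $R\in\mathcal{A}$ has a singular point on $\partial B$, since the sphere carries no continuous unit tangent field. So it suffices to show that a $Q$-minimizer has at most one singular point when $Q$ is close to $1$.

Suppose instead that there are $Q_j$-minimizers $q^j$, with $Q_j\to1$, each having at least two singular points. We have $D(q^j)\le4\pi Q_j$. By part \ref{PartOne}, a subsequence converges strongly in $W^{1,2}$ to the lift of a standard boojum at some point $p$.

The limit is Lipschitz away from $p$. Near any other point of $\overline B$, Lemma \ref{SmallEnergy} therefore applies at a small fixed scale for all large $j$; at boundary points we use \eqref{Flat}. Hence the singular points of $q^j$ converge to $p$.

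\subsubsection{Step 2: blow-up}

Let $u_j$ and $u_\infty$ be the reflections at $p$ of $q^j$ and of the limit. By \eqref{UpperBound}, $\Theta_{u_\infty}(0,r)\to8\pi$ as $r\to0$. The map $u_j$ has singular points $x_j\ne y_j$ tending to $0$. Let $c_j$ be the projection of $x_j$ to the plane, and set
\[
\ell_j\coloneqq|x_j-c_j|+|x_j-y_j|>0 .
\]
By strong convergence we can choose $r_j\to0$ so slowly that, for large $j$,
\[
|x_j|+|y_j|\le\tfrac14r_j^2,\qquad\Theta_{u_j}(c_j,r)\le9\pi\quad\text{for }r_j^2\le r\le r_j .
\]
Let $a_j$ be the smallest $a\ge\ell_j$ such that $\Theta_{u_j}(c_j,\cdot)\le9\pi$ on $[a,r_j]$. Then $a_j\le r_j^2$.

By \eqref{Flat}, the maps $\tilde u_j\coloneqq u_j(c_j+a_j\,\cdot)$ are $(Q_j(1+Cr_j),Ca_j^2/r_j)$-minimizers in $B_{r_j/a_j}$. By Lemma \ref{Compactness}, a subsequence converges strongly to a $(1,0)$-minimizer $u$ with $\Theta_u(0,r)\le9\pi$ for $r\ge1$. Lemma \ref{Liouville} gives $\Theta_u(0,1)\le8\pi$. So $\Theta_{u_j}(c_j,a_j)<9\pi$ for large $j$, and the minimality of $a_j$ forces $a_j=\ell_j$.

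After rescaling and passing to a subsequence, the singular points $x_j$, $\bar x_j$ and $y_j$ converge to points $x$, $\bar x$ and $y$ with
\[
\tfrac12|x-\bar x|+|x-y|=1 .
\]
At least two of these three points are distinct. By Lemma \ref{SmallEnergy} and strong convergence, $\Theta_u(\cdot,r)\ge\varepsilon_0$ at each of them for every $r>0$. This contradicts Lemma \ref{Liouville}. \qed

\subsection{Proof of Corollary \ref{Frames}}

An aligned map in $W^{1,2}(B;\mathcal{N})$ lifts to some $R\in W^{1,2}(B;SO(3))$ with the same Dirichlet integral \cite{BC}. The trace of $R^Tx$ belongs to $H^{1/2}(\partial B)$ and takes values in the finite set $Ge_3$. An $H^{1/2}$ function with finitely many values on a connected manifold is constant \cite[Appendix B]{BBM}. So this trace equals $ge_3$ for a fixed $g\in G$, and $Rg\in\mathcal{A}$. The first two claims now follow from part \ref{PartOne}.

Let $\mathcal{Q}_\varepsilon$ minimize $\mathcal{E}_\varepsilon$. Comparison with a standard boojum gives $\mathcal{E}_\varepsilon(\mathcal{Q}_\varepsilon)\le32\pi$. Since $V$ is bounded away from zero at infinity, Poincar\'e's inequality bounds $\mathcal{Q}_\varepsilon$ in $W^{1,2}$. Along a subsequence, $\mathcal{Q}_\varepsilon$ converges weakly, and almost everywhere both in $B$ and on $\partial B$. By Fatou's lemma the limit is $\mathcal{N}$-valued and aligned, so its Dirichlet integral is at least $32\pi$. It is therefore a minimizer, and the convergence is strong. \qed

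\section*{Appendix}

We record two standard facts in the form used above.

\begin{lemmaA}\label{Null}
For $R\in\mathcal{A}$ we have $\int_BN=8\pi$ and $\int_Bv\cdot\curl l=4\pi$, where $N=(\dv l)^2-\tr((\nabla l)^2)$.
\end{lemmaA}

\begin{proof}
The function $N$ is a sum of $2\times2$ minors of $\nabla l$, and $l-x\in W_0^{1,2}$. So its integral is the same as for the identity map, namely $6|B|=8\pi$.

In distributions, $\curl v=\sum_a\nabla m_a\times\nabla n_a\eqqcolon\mathbf{d}\in L^1$. At a point where $R=I$,
\[
\mathbf{d}_3=\partial_1m\cdot\partial_2n-\partial_2m\cdot\partial_1n=\partial_1l_1\partial_2l_2-\partial_2l_1\partial_1l_2 .
\]
Thus $l\cdot\mathbf{d}=N/2$, which is one component of the Mermin-Ho relation \cite{MH}. Testing with $l-x\in W_0^{1,2}\cap L^\infty$ gives
\[
\int_Bv\cdot\curl l=\int_B\mathbf{d}\cdot(l-x)=4\pi-\int_B\mathbf{d}\cdot x .
\]
The last integral vanishes, because $\dv\mathbf{d}=0$ and $x$ is the gradient of a Lipschitz function that is zero on $\partial B$.
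\end{proof}

\begin{lemmaA}\label{Harmonic}
Let $h$ be the harmonic extension of $f\in W^{1,2}(\partial B_r;\Sp^3)$, and let $e=\int_{\partial B_r}|\nabla_\tau f|^2$. Then $\int_{B_r}|\nabla h|^2\le re/2$, and $1-|h|^2\le Ce$ in $B_r$.
\end{lemmaA}

\begin{proof}
Take $r=1$. The first bound follows by expanding in spherical harmonics, since $k\le k(k+1)/2$ for integers $k\ge0$.

For the second, fix $x\in B\setminus\{0\}$. Let $\Delta_i\subseteq\partial B$ be the geodesic disc of radius $2^i(1-|x|)$ about $x/|x|$, with $\Delta_{-1}=\varnothing$, and let $f_i$ be the mean of $f$ over $\Delta_i$. By Poincar\'e's inequality, the mean of $|f-f_i|^2$ over $\Delta_i$ is at most $Ce$. So the mean of $|f-f_0|^2$ over $\Delta_i$ is at most $C(i+1)^2e$. The Poisson kernel $\mathcal{P}_x$ is at most $C2^{-i}/|\Delta_i|$ on $\Delta_i\setminus\Delta_{i-1}$. Hence
\[
1-|h(x)|^2=\int_{\partial B}\mathcal{P}_x|f-h(x)|^2\le\int_{\partial B}\mathcal{P}_x|f-f_0|^2\le Ce\sum_{i\ge0}2^{-i}(i+1)^2 .\qedhere
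\]
\end{proof}

\end{document}
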